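\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{\mathbb{T}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf Disorder at All Temperatures in the $q\ge 4$ Potts
Antiferromagnet on the Diced Lattice and Some Complex-Temperature Applications}

\vspace{8mm}
{\bf Abstract}
\end{center}

We prove that for every integer $q\ge4$ the $q$-state Potts antiferromagnet on
the diced lattice is disordered at all temperatures, including $T=0$: every
Gibbs state is invariant under permutations of the colors, and spin-spin
correlations decay exponentially, uniformly in $q$ and $T$. The threshold is
sharp, since the $q=3$ model is known to order. It had been inferred in 1997
from a series estimate of a complex-temperature (CT) singularity on the kagom\'e
lattice. We also prove that the kagom\'e Potts model with $q\ge4$ is
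spontaneously magnetized throughout the CT interval $e^K\le-(q-1)$. For $q\ge7$
we show in addition that both free energies are analytic on their respective
intervals.

\vspace{10mm}

Singularities of a spin model at complex temperature \cite{mef} can carry
information about physical phase transitions. Feldmann, Shrock and Tsai
\cite{fst} observed that planar duality takes the whole temperature range of the
$q$-state Potts antiferromagnet to the complex-temperature (CT) interval
$e^K\le-(q-1)$ on the dual lattice. From series estimates for the kagom\'e
lattice \cite{jge} they concluded that the antiferromagnet on the diced lattice
has a transition for $q=3$, but is disordered even at $T=0$ for $q=4$. The first
conclusion has since been proved \cite{kss,ksw}. The second is supported by
simulations \cite{kss} and by approximations to the critical manifold \cite{js},
but to our knowledge it has not been proved. The maximal coordination number is
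6, so Dobrushin's condition requires $q\ge13$ \cite{ss}, and the theorem of Ref.
\cite{gmp} for triangle-free graphs gives $q\ge11$ at $T=0$. Recent general
results \cite{recent} also need $q$ to exceed the coordination number at $T=0$.
Indeed, on the tree with the same coordination numbers, 6 and 3, the disordered
fixed point is unstable for $q=4$ and $T=0$, because $5\cdot2/(q-1)^2>1$. Here
we use planarity to prove absence of order and exponential decay of spin
correlations for all $q\ge4$ and all temperatures. We then run the mapping of
Ref. \cite{fst} in the opposite direction, for the order parameter as well as
the free energy, and obtain rigorous CT results for the kagom\'e lattice.

The Potts model gives a configuration of colors $\sigma_x\in\{1,\dots,q\}$ the
weight
\begin{equation}
\prod_{\langle xy\rangle}e^{K\delta_{\sigma_x\sigma_y}}
=\prod_{\langle xy\rangle}(1-p\,\delta_{\sigma_x\sigma_y}),
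\qquad a=e^K=1-p .
\end{equation}
The antiferromagnet has $0\le p\le1$, and $p=1$ is $T=0$. Let $\TT$ be the
triangular lattice with unit spacing and graph distance $d$. We call its sites
{\it hubs} and its edges {\it sides}. The diced lattice consists of the hubs and
the centers of the triangles, each center being bonded to its three corners. As
in Ref. \cite{kss}, summing over the color of a center gives the triangle a
weight $w_k$, where $k$ is the number of distinct colors at its corners:
\begin{equation}
w_3=q-3p,\qquad w_2=w_3+p^2,\qquad w_1=w_2+p^2(2-p).
\label{w}
\end{equation}
Throughout, $q\ge4$ and $0\le p\le1$. Then $1\le w_k\le q$, and
\begin{equation}
1\le\frac{w_2}{w_3}\le\frac{q-2}{q-3}\le2,\qquad
1\le\frac{w_1}{w_2}\le\frac{q-1}{q-2}\le\frac32 .
\label{ratios}
\end{equation}
A {\it region} $R$ is any finite set of triangles, with their centers and
corners. We write $Z_R(\xi)$ for its partition function when a set $P$ of its
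hubs is pinned to colors $\xi$. The free boundary condition is $P=\emptyset$.
The letter $C$ denotes absolute constants, whose value may change between
formulas.

Our main results rest on the following inequality. {\it Split $P$ into disjoint
sets $P_1$ and $P_2$. Let $\xi^\tau$ be obtained from $\xi$ by applying a
transposition $\tau$ of two colors on $P_1$ only. Let $\Gamma$ be a set of hubs
of $R$ that meets every path from $P_1$ to $P_2$ along sides of triangles of
$R$. Then}
\begin{equation}
\frac{Z_R(\xi^\tau)}{Z_R(\xi)}\ \ge\ 1-C\sum_{z\in\Gamma}e^{-\kappa\,d(z,P)},
\qquad \kappa=\frac1{500}.
\label{key}
\end{equation}
To prove it we regard the hubs carrying the two transposed colors as an Ising
model in a random environment, as is done in cluster algorithms \cite{wsk}. This
alone is not enough. For $q=4$ and $T=0$ these hubs may form a honeycomb lattice
with $\tanh J=3/5$, which exceeds the critical value $1/\sqrt3$. We shall sum
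over all $q$ colors at certain hubs, and show that the remaining Ising model is
subcritical in {\it every} environment.

The test for subcriticality is due to Lis \cite{lis1,lis2} and builds on Refs.
\cite{kw}. Consider a zero-field Ising ferromagnet, with weight
$\exp\sum J_{uv}t_ut_v$, on a finite straight-line plane graph $G$ of maximal
degree at most 6. Let $\rho<1$. Suppose that each edge $uv$ has a label
$y_{uv}\in[0,5]$ at $u$ and a label $y_{vu}\in[0,5]$ at $v$, such that
\begin{equation}
\tanh^2J_{uv}\le y_{uv}y_{vu},\qquad
\sum_{v\sim u}\arctan\frac{y_{uv}}{\rho}\le\frac\pi2\quad\text{for all }u .
\label{lis}
\end{equation}
Then, with a constant depending only on $\rho$,
\begin{equation}
\langle t_ut_v\rangle\le C_\rho\,\rho^{\,d_G(u,v)} .
\label{lisdecay}
\end{equation}
To obtain this form of the result, drop the edges with $J=0$ and lower the
labels until the first condition is an equality. Let $A$ be the Kac--Ward
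transition matrix on directed edges. Its entry for a non-backtracking step
$u\to v\to w$ with turning angle $\vartheta$ is
$\sqrt{y_{vu}}\sqrt{y_{vw}}\,e^{i\vartheta/2}$. By Lemma 2.4 of Ref.
\cite{lis1}, the second condition gives $\|A\|\le\rho$, whatever signs are given
to the square roots. By Lemma 4.1 of Ref. \cite{lis2}, for a suitable choice of
signs, $\langle t_ut_v\rangle$ is at most $\max y$ times the sum of the moduli
of the entries of $(1-A)^{-1}$ between edges at $u$ and edges at $v$. The
corresponding entries of $A^n$ vanish for $n<d_G(u,v)-1$, so the Neumann series
gives (\ref{lisdecay}). Note that at a vertex with at most three labels $y_i$,
the second condition in (\ref{lis}) is equivalent to
\begin{equation}
\sum_{i<j}y_iy_j\le\rho^2 .
\label{three}
\end{equation}

We now construct the Ising model. Take $\tau=(1\,2)$. A hub of $R$ is {\it
active} if its color is 1 or 2, and then we write the color as $t=\pm1$. All
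other sites of $\TT$, including those outside $R$, are inactive. Let $M=2\TT$ be
the sublattice of spacing 2. No two sites of $M$ are adjacent, and every other
site has exactly two neighbors in $M$, in opposite directions. Call a hub of $R$
{\it special} if it is unpinned, lies in $M$, and its six neighbors are
alternately active and inactive. This depends only on the colors off $M$. The
{\it environment} $\eta$ records which non-special hubs are active, together
with the colors of the inactive non-special hubs. Fix $\eta$, and let $S$ consist
of the special hubs and the active non-special hubs.

Consider a triangle of $R$ with no special corner. If its three corners are
active, it contributes a factor $(w_1/w_2)^{1/2}$ to $e^{2J}$ on each side. If
exactly two are active, it contributes $w_2/w_3$ on the side joining them.
Otherwise its weight is determined by $\eta$.

Next let $m$ be special, and let $t_1,t_2,t_3$ be the spins of its active
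neighbors. Let $n_i\in\{0,1,2\}$ count the triangles of $R$ containing $m$ and
the $i$th of these neighbors. Put $n=n_1+n_2+n_3$ and $r=w_2/w_3\in[1,2]$.
Besides $m$, each of these $n$ triangles has one active and one inactive corner.
Let $n'_c$ count those whose inactive corner has color $c$. The sum of their
weight over all colors of $m$ is $w_3^n$ times
\begin{equation}
\sum_{t=\pm1}\prod_{i=1}^3r^{\,n_i\delta_{t\,t_i}}+Q
=\Big(\frac{\Pi}{4}+Q\Big)
\Big(1+\lambda\sum_{i<j}\theta_i\theta_j\,t_it_j\Big),
\label{star}
\end{equation}
where
\[
Q=\sum_{c=3}^q r^{\,n'_c},\qquad \Pi=\prod_{i}(1+r^{n_i}),\qquad
\theta_i=\frac{r^{n_i}-1}{r^{n_i}+1}\le\frac35,\qquad
\lambda=\frac1{1+4Q/\Pi}.
\]
Up to a constant, this is the weight produced by an auxiliary Ising spin at $m$,
coupled to $t_i$ with $\tanh J_i=\sqrt\lambda\,\theta_i$. We claim that
\[
Q\ \ge\ 2+n(r-1)\ \ge\ \frac{8}{125}\,\Pi .
\]
The first step is Bernoulli's inequality. Since $\Pi$ is convex in $r$, the
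second need only be checked at $r=1$, where it is clear, and at $r=2$. There it
is an equality for $n=6$. Lowering one $n_i$ by one multiplies $\Pi$ by at most
$2/3$ and $2+n$ by at least $2/3$, which proves the claim. Hence
$\lambda\le125/157<4/5$, and
\begin{equation}
\tanh^2J_i\le0.288\qquad\text{at a special hub}.
\label{gain}
\end{equation}
Thus the contribution of $\eta$ to $Z_R(\xi)$ is the partition function of a
nearest-neighbor Ising ferromagnet on $S$, with the spins in $P\cap S$ pinned,
times a positive factor that is the same for $\xi$ and $\xi^\tau$.

Let $\langle\cdot\rangle_0$ refer to this ferromagnet with all couplings to
pinned spins removed. We show that
\begin{equation}
\langle t_ut_v\rangle_0\le C\rho^{\,d(u,v)},\qquad\rho=0.998 .
\label{quenched}
\end{equation}
Call a triangle of $\TT$ {\it full} if its corners all lie in $S$. A side with
both ends in $S$ is an {\it inner}, {\it rim} or {\it bare} side according as it
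belongs to two, one or no full triangles. By Griffiths' inequality \cite{grif},
(\ref{ratios}) and (\ref{gain}), we may raise the couplings to those of the
following model. A full triangle has a factor $3/2$ if its three spins agree,
and a factor 2 for each of its rim sides whose spins agree. A bare side has
$e^{2J}=4$, that is, $\tanh^2J=0.36$. The one exception is that if a site of $M$
has three bare sides, these have $\tanh^2J=0.288$. The exception is allowed
because such a site is either special or pinned.

The weight of a full triangle is proportional to $1+\sum_{i<j}x_{ij}t_it_j$,
with the $x_{ij}$ listed in (\ref{table}) below. For example, with the single
rim side 12, the weight is proportional to 6 if all spins agree, and to $2,2,4$
if the dissenting spin is $t_1,t_2,t_3$. This gives $x_{12}=6/14$ and
$x_{13}=x_{23}=2/14$. Replace each full triangle by the equivalent star, whose
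edge to corner $i$ has $\tanh^2J_i=x_{ij}x_{ik}/x_{jk}<1$. The stars and the
bare sides form a plane graph $G$, with $d_G\ge d$ on $S$.

A site $v\in S$ has one edge of $G$ for each bare side at $v$ and one for each
corner of a full triangle at $v$. We label these edges at $v$ as follows. A
corner between two inner sides gets $0.24$, and a corner between two rim sides
gets $0.99$. The other labels are
\begin{equation}
\begin{array}{l|ccc}
 & v\in M & v'\in M & v,v'\notin M\\ \hline
\text{corner between a rim side and an inner side }vv' & 0.52&0.60&0.56\\
\text{bare side }vv' & 0.68&0.53&0.60
\end{array}
\label{labels}
\end{equation}
except that a site of $M$ with three bare sides uses $0.55$ in place of $0.68$.
The bare sides satisfy the first condition in (\ref{lis}), since
\[
0.60^2=0.36,\qquad 0.68\cdot0.53>0.36,\qquad 0.55\cdot0.53>0.288 .
\]
If corner $i$ of a full triangle has label $y_i$, we give its star edge the
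label $\tanh^2J_i/y_i<5$ at the center of the star. The first condition then
holds on star edges too. At the center, (\ref{three}) reads
$F\equiv\sum_{i<j}x_{ij}^2/(y_iy_j)\le\rho^2=0.996004$. A triangle has at most
one corner in $M$, so up to symmetry the possibilities are
\begin{equation}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|c}
\text{rim sides}&(x_{12},x_{13},x_{23})&(y_1,y_2,y_3)&F\le\\ \hline
\text{none}&(\frac19,\frac19,\frac19)&(.24,.24,.24)&0.644\\
12&(\frac37,\frac17,\frac17)&(.52,.56,.24),\ (.56,.56,.24),\ (.60,.60,.24)&0.947\\
12,\,13&(\frac5{11},\frac5{11},\frac3{11})&(.99,.52,.60),\ (.99,.56,.56)&0.988\\
\text{all}&(\frac59,\frac59,\frac59)&(.99,.99,.99)&0.945
\end{array}
\label{table}
\end{equation}

It remains to check the second condition in (\ref{lis}) at a site $v\in S$. If
$v$ has at most two labels, (\ref{three}) holds because $0.99<\rho$. Otherwise
the neighbors of $v$ in $S$ form one of four patterns on the surrounding
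hexagon.
\begin{enumerate}
\item[(i)] All six neighbors. There are six labels $0.24$, and
$0.24/\rho<2-\sqrt3=\tan(\pi/12)$.

\item[(ii)] One arc of four or five neighbors. There are two labels at most
$0.60$, and one or two labels $0.24$. Since $0.84/\rho+0.144/\rho^2<1$, we have
$\arctan(0.60/\rho)+\arctan(0.24/\rho)<\pi/4$.

\item[(iii)] An arc of three neighbors and a single neighbor. The inner side at
$v$ is opposite the bare side, so both use the same column of (\ref{labels}).
The labels are $(.52,.52,.68)$, $(.60,.60,.53)$ or $(.56,.56,.60)$. The sum in
(\ref{three}) is $0.9776$, $0.996$ or $0.9856$.

\item[(iv)] Three alternate neighbors. If $v\in M$, the labels are
$(.55,.55,.55)$, and the sum is $0.9075$. If $v\notin M$, exactly one of the
three neighbors is in $M$. The labels are then $(.60,.60,.53)$, and the sum is
$0.996$.
\end{enumerate}
So (\ref{lis}) holds everywhere, and (\ref{quenched}) follows.

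We can now finish the proof of (\ref{key}). Restore the couplings to the pinned
spins and set those spins to $+1$. This puts fields $0\le h_u\le6\ln2$ on the
neighbors of $P$. By the GHS inequality \cite{ghs}, the magnetization is concave
as these fields are scaled up from zero. Hence, for unpinned $z\in S$,
\begin{equation}
\langle t_z\rangle_+\le\sum_uh_u\langle t_zt_u\rangle_0
\le Ce^{-\kappa\,d(z,P)},
\label{plus}
\end{equation}
where we used $\rho<e^{-\kappa}$. The final bound is trivial for pinned $z$. Let
$\phi$ be the random-cluster measure \cite{fk} of the ferromagnet on $S$, with
all pinned sites wired together. The contribution of $\eta$ to $Z_R(\xi)$ is
$\phi(E_\xi)$ times a factor common to $\xi$ and $\xi^\tau$. Here $E_\xi$ is the
event that no open path joins pinned spins of opposite sign. Let $E$ be the event
that no open path joins $P_1$ to $P_2$. Then $E_\xi\cap E\subset E_{\xi^\tau}$.
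Both $E_\xi$ and $E$ are decreasing, so the FKG inequality gives
\[
\phi(E_{\xi^\tau})\ge\phi(E)\,\phi(E_\xi).
\]
If $E$ fails, some $z\in\Gamma\cap S$ is connected to a pinned site, and for a
given $z$ this has probability $\langle t_z\rangle_+$. Using (\ref{plus}) and
summing over $\eta$ proves (\ref{key}).

Our first application is the main result. {\it For $q\ge4$ and
$0\le T\le\infty$, every Gibbs state $\mu$ of the Potts antiferromagnet on the
diced lattice is invariant under all permutations of the colors. For all sites
$x,y$ and colors $i,j$,}
\begin{equation}
\Big|\,\mu(\sigma_x=i,\ \sigma_y=j)-\frac1{q^2}\Big|\le Ce^{-|x-y|/1500}.
\label{main}
\end{equation}
{\it The same bound holds in every region with free boundary conditions.}

To see this, take a region with an arbitrary pinning on $P$, and a set $X$ of
its hubs with $\ell=d(X,P)\ge2$. Pin $X$ as well, and apply (\ref{key}) with
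$P_1=X$ and $P_2=P$. For $\Gamma$ take the hubs at distance
$\lfloor\ell/2\rfloor$ from $X$. There are at most $3\ell|X|$ of them, all at
distance at least $\lfloor\ell/2\rfloor$ from $X\cup P$. For every coloring
$\zeta$ of $X$ we obtain
\begin{equation}
{\rm Prob}(\sigma_X=\tau\zeta)\ge(1-\epsilon)\,{\rm Prob}(\sigma_X=\zeta),
\qquad \epsilon=C|X|e^{-\kappa\ell/3}.
\label{sym}
\end{equation}
So the laws of $\sigma_X$ and $\tau\sigma_X$ differ by at most $\epsilon$ in
total variation. Centers are covered by including their corners in $X$, because
the conditional law of a center depends only on its corners and is covariant
under $\tau$.

In a Gibbs state, condition on everything except the hubs in a large ball and
the centers bonded to them. The conditional law is that of a pinned region, also
at $T=0$. Letting the radius grow shows that $\mu$ is invariant under each
transposition, and hence under all permutations. Taking instead a ball around
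$x$ of radius $|x-y|-O(1)$ shows that the conditional probability of
$\sigma_x=i$, given $\sigma_y$, is within $Ce^{-\kappa|x-y|/3}$ of $1/q$. This
gives (\ref{main}). In a free region one conditions on $y$, or on its three
corners, and argues in the same way. In particular the uniform and staggered
susceptibilities are bounded on the whole temperature range. Since the $q=3$
model orders at low temperature \cite{kss,ksw}, the largest integer $q$ for
which the diced-lattice antiferromagnet breaks color symmetry is exactly 3.

Our second application is to the magnetization on the kagom\'e lattice. Let $R$
be a region whose triangles fill a closed topological disk. The dual kagom\'e
sites are the midpoints of the sides, and the three midpoints of each triangle
are bonded to one another. Give them spins $s\in\mathbb{Z}_q$, set $s=0$ on the
boundary of the disk, and let the bond weight be $1+(a_d-1)\delta_{ss'}$. The
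mapping of Ref. \cite{fst} is $p=q/(1-a_d)$. It takes $a_d\le-(q-1)$ to
$0<p\le1$. We prove the following. {\it For each $q\ge4$ there is $c_q>0$ such
that, for all such $R$, all interior kagom\'e sites $x$ and all $a_d\le-(q-1)$,}
\begin{equation}
c_q\ \le\ m_x\equiv\frac{q\langle\delta_{s_x0}\rangle-1}{q-1}\ \le\ c_q^{-1}.
\label{mag}
\end{equation}
Thus the whole CT interval is ferromagnetically ordered, although the weights
there have both signs.

We start from the usual duality between order and disorder variables \cite{kc}.
With $\omega=e^{2\pi i/q}$ we have $m_x=\langle\omega^{s_x}\rangle$, by symmetry
among the nonzero spin values, and
\[
1+(a_d-1)\delta_{ss'}=\frac{a_d-1}{q}\sum_{j\in\mathbb{Z}_q}
(1-p\,\delta_{j0})\,\omega^{j(s-s')} .
\]
Summing over the interior spins forces the variables $j$, placed on the diced
bonds, to have zero circulation around each bounded face. Inserting
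$\omega^{s_x}$ changes the circulation around the face $x$ by one unit. The
kagom\'e partition function is therefore a nonzero multiple of the free
partition function $Z_R$, and
\begin{equation}
m_x=Z_R^{\rm tw}/Z_R .
\label{twist}
\end{equation}
In $Z_R^{\rm tw}$ the two colors on each bond are compared after a permutation
is applied to one of them. The product of these permutations is a $q$-cycle
around $x$ and the identity around every other bounded face. Any two assignments
with this property differ by a relabelling of the colors at each site, so they
give the same $Z_R^{\rm tw}$.

Draw $q-1$ distinct rays from $x$ that avoid all sites of the diced lattice. All
choices of $x$ are equivalent under lattice symmetries, so the rays can be fixed
once and for all. Twist the bonds crossing the $j$th ray by
$\tau_j=(j\ \,j{+}1)$. The product of these transpositions, in any order, is a
$q$-cycle. Now delete the interactions of the triangles within distance $L$ of
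$x$, whose number is at most some $N_L$. A triangle has weight in $[1,q]$
whether or not it is twisted, so (\ref{twist}) changes by a factor between
$q^{-N_L}$ and $q^{N_L}$. Let $Z_j$ be the resulting partition function with
only the first $j$ rays twisted.

To compare $Z_j$ with $Z_{j-1}$, take an open wedge $U$ with apex $x$, centered
on the $j$th ray. Choose its half-angle $\varphi<\pi/2$ smaller than the angle
to any other ray. Let $R'$ consist of the remaining triangles with a corner in
$U$. For large $L$, the region $R'$ contains every remaining triangle met by the
$j$th ray. It contains none met by another ray or by the backward extension of
the $j$th. Fix the colors of all hubs outside $U$. The triangles outside $R'$
then contribute equally to $Z_j$ and $Z_{j-1}$. The pinned hubs of $R'$ form
sets $P_1$ and $P_2$ on the two sides of the ray. Applying $\tau_j$ to all sites
of $R'$ on the side of $P_1$ removes the twist and changes the pinning from
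$\xi$ to $\xi^{\tau_j}$.

Apply (\ref{key}) to $R'$, with $\Gamma$ the set of its hubs within distance 1
of the ray. Each $z\in\Gamma$ has $|z-x|\ge L$ and
$d(z,P)\ge|z-x|\sin\varphi-2$. The sum in (\ref{key}) therefore tends to zero as
$L\to\infty$, uniformly in $R$ and $p$. Choose $L=L(q)$ so that the right side
of (\ref{key}) is at least $1/2$ for every $j$. Since $\xi$ and $\xi^{\tau_j}$
can be interchanged, we get $1/2\le Z_j/Z_{j-1}\le2$. This proves (\ref{mag})
with $c_q=2^{1-q}q^{-N_L}$.

A third application, which uses only the criterion (\ref{lis}), concerns the
free energy. {\it For $q\ge7$ the diced-lattice antiferromagnet has a unique
Gibbs state at every temperature, and its free energy is analytic on
$0\le a\le1$.} By the duality above, the kagom\'e free energy, defined from
$\ln|Z|$, is then analytic on $-\infty<a_d\le-(q-1)$.

We use a two-replica cluster argument of the kind found in Refs. \cite{rep}.
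Take a finite set $V$ of hubs, with the interaction (\ref{w}). Let $\sigma$ and
$\sigma'$ be independent samples whose boundary conditions differ at a single
hub $v$. Put
\[
b_{ic}=\delta_{\sigma_ic}-\delta_{\sigma'_ic},\qquad
g_{ic}=\tfrac12(\delta_{\sigma_ic}+\delta_{\sigma'_ic}),\qquad
\alpha=\ln\frac{w_2}{w_3},\qquad\alpha'=\ln\frac{w_1}{w_2}.
\]
By (\ref{ratios}), both $\alpha$ and $\alpha'$ lie in $[0,\ln\frac54]$. The
logarithm of the weight of a triangle is
$\ln w_3+\alpha(\delta_{12}+\delta_{13}+\delta_{23})+(\alpha'-2\alpha)\delta_{123}$,
where each $\delta$ indicates equal colors at the corners named. Condition on
the unordered pairs $\{\sigma_i,\sigma'_i\}$. This fixes $g$ and leaves one
sign, $b_i\to t_ib_i$, at each hub where the replicas differ. These signs form a
zero-field Ising model in which only $t_v$ is pinned. A triangle $ijk$
contributes
\[
\frac12\sum_cb_{ic}b_{jc}\,\big[\alpha+(\alpha'-2\alpha)g_{kc}\big]
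\]
to $J_{ij}$. The bracket equals $\alpha$, $\alpha'/2$ or $\alpha'-\alpha$ for
$g_{kc}=0$, $\frac12$ or $1$.

Fix $i$, a triangle $ijk$, and one of the two colors $c$ with $b_{ic}\ne0$. If
$b_{jc}$ and $b_{kc}$ are both nonzero, then $g_{jc}=g_{kc}=\frac12$, and $c$
contributes at most $\alpha'/2$ to $|J_{ij}|+|J_{ik}|$. Otherwise it contributes
at most $\frac12\max(\alpha,\alpha')$. Hence
\[
\sum_j|J_{ij}|\le6\ln\tfrac54<0.9\cdot\tfrac\pi2 .
\]
So the ferromagnet with couplings $|J_{ij}|$ satisfies (\ref{lis}) with
$y_{ij}=\tanh|J_{ij}|$ and $\rho=0.9$.

The random-cluster measure for $J$ is that for $|J|$, conditioned on the
decreasing event that no open cycle is frustrated. By the FKG inequality and
(\ref{lisdecay}), the cluster of $v$ meets a set $X\subset V$ with probability
at most $C\sum_{x\in X}0.9^{\,d(v,x)}\le C\,0.95^{\,d(v,X)}$. When it misses
$X$, flipping all other clusters preserves the weight and exchanges $\sigma_X$
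with $\sigma'_X$. The two marginals on $X$ thus differ by at most
$C\,0.95^{\,d(v,X)}$ in total variation. This holds for all $V$, $X$ and
boundary conditions, and for all $p\in[0,1]$. For a bounded,
translation-invariant interaction of finite range, such a bound is one of the
equivalent conditions for complete analyticity of Dobrushin and Shlosman
\cite{ds}. These imply uniqueness of the Gibbs state and analyticity of the free
energy in the interaction. The statement follows, because the $\ln w_k$ are
analytic in $p$ on $[0,1]$ and the law of the hubs determines that of the
centers.

To summarize, we have proved that the diced-lattice Potts antiferromagnet has
unbroken color symmetry and a uniformly bounded spin correlation length for
every integer $q\ge4$. This establishes the threshold predicted in Ref.
\cite{fst}. We have also proved that the dual CT interval on the kagom\'e
lattice is ferromagnetically ordered. Uniqueness of the Gibbs state and
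analyticity of the free energy are proved here only for $q\ge7$. For $q=4,5,6$
our argument does not exclude a transition at which the color symmetry stays
unbroken and the spin correlation length stays bounded.

\end{document}
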